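\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Diff}{\operatorname{Diff}}

\title[The exponential law without moderate growth]
{The Exponential Law for Denjoy--Carleman Differentiable Mappings
without Moderate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=(M_k)$ be a logarithmically convex non-quasianalytic weight sequence.
We prove the exponential law $C^M(X\times Y,G)\cong C^M(X,C^M(Y,G))$ under the
single condition $M_k\le\exp(C^k)$, in place of moderate growth. It holds for
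convenient vector spaces with a distinguished space of linear functionals, and
for all spaces whose $C^M$-curves are detected by real functions. Both
categories contain the convenient vector spaces with their usual
$C^M$-mappings. The condition is sharp: if it fails, neither category is
cartesian closed. As an application, the $C^M$-diffeomorphisms of a compact
manifold form a regular $C^M$-Lie group, modelled on such a vector space,
whenever $M$ is stable under derivation.
\end{abstract}

\maketitle

\section{Introduction}

The Denjoy--Carleman class $C^M$ consists of the smooth functions whose
derivatives of order $k$ are locally bounded by $C\rho^kk!\,M_k$. Kriegl,
Michor, and Rainer \cite{KMR09} extended it to mappings between convenient
vector spaces, for sequences $M$ which are logarithmically convex,
non-quasianalytic, and stable under derivation. They showed that $C^M$-mappings
are recognized along $C^M$-curves, and that they form a cartesian closed category
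if $M$ has \emph{moderate growth}, that is, $M_{j+k}\le C^{j+k}M_jM_k$.

Their exponential law was extended to some quasianalytic classes in \cite{KMR11},
to all logarithmically convex classes of Beurling and Roumieu type in
\cite{KMR15}, and to weight matrices by Schindl \cite{Schindl15}. Each of these
results assumes moderate growth, of the sequence or of the matrix. This confines
a single sequence to the range $\log M_k=O(k\log k)$ and excludes, for instance,
the $q$-Gevrey sequences $q^{k^2}$. For these the law is false in the form
considered there, see \cite[5.4]{KMR09}.

In these papers a curve in a function space is called $C^M$ if its composite with
\emph{every} continuous linear functional is $C^M$. We show that this convention
is the only reason for moderate growth. We keep the mappings between convenient
vector spaces and the bornology of the function spaces. But a curve in a function
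space is now called $C^M$ if it is locally bounded and is $C^M$ after integration
against measures. Accordingly our objects are \emph{convenient pairs}: convenient
vector spaces with a distinguished space of linear functionals, see
(\ref{pairs}). They are examples of \emph{$C^M$-spaces}, that is, of sets with a
family of curves which is detected by real functions, see (\ref{spaces}). The
latter category involves no choices. It is the one which Fr\"olicher's
construction \cite{Fro80} attaches to the monoid $C^M(\R,\R)$.

\begin{theorem*}
Let $M$ be logarithmically convex and non-quasianalytic, with $M_0=1\le M_1$.
The following conditions are equivalent.
\begin{enumerate}
\item There is $C>0$ such that $M_k\le\exp(C^k)$ for all $k$.
\item The category of convenient pairs and $C^M$-mappings is cartesian closed.
\item The category of $C^M$-spaces and $C^M$-mappings is cartesian closed.
\item There is a family $\Phi$ of real functions on $C^M(\R)$, not necessarily
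linear, with the following property: for $\gamma:\R\to C^M(\R)$, the function
$(t,x)\mapsto\gamma(t)(x)$ is $C^M$ if and only if $\varphi\circ\gamma$ is $C^M$
for all $\varphi\in\Phi$.
\item A function on $\R^2$ is $C^M$ if it is $C^M$ in each variable separately,
locally uniformly in the other variable.
\end{enumerate}
\end{theorem*}

Stability under derivation gives $\log M_k=O(k^2)$, so condition (1) holds for
\emph{every} DC-weight sequence in the sense of \cite{KMR09} which is
non-quasianalytic. If $M$ has moderate growth, our function spaces have the same
$C^M$-curves as those of \cite{KMR09}, and the two exponential laws agree, see
(\ref{compare}). Condition (1) also holds for $M_k=\exp(2^k-1)$. It fails for
$M_k=\exp(k!-1)$, and then by (4) no choice of test functionals restores the law.
We treat only non-quasianalytic classes of Roumieu type. Quasianalytic classes
beyond the real analytic one cannot be tested along curves
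\cite{Jaffe16,Rainer19}.

Several tools are borrowed. The gluing of curves goes back to Boman
\cite{Boman67} and is used as in \cite[3.6, 3.9]{KMR09}. The Baire argument in
(\ref{explaw}) is that of \cite[3.3]{KMR09}. The formal reduction of cartesian
closedness to (4) is due to Fr\"olicher \cite{Fro80}, and vector spaces with a
distinguished dual are studied in \cite{FK88}. Condition (5) is modelled on
Bernstein's theorem on separate analyticity. It is classical that pure derivatives
fail to control mixed ones in the supremum norm, and that the loss is
logarithmic, see \cite{dLM64,Boman72}. The new ingredients are the nonlinear
functionals of (\ref{saturated}), which detect boundedness, and the construction
in Section \ref{sec:fail} of a large mixed derivative which escapes \emph{all}
nonlinear functionals.

Sections \ref{sec:DC} and \ref{sec:maps} contain the finite dimensional lemmas and
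the definitions. The exponential law is proved in Section \ref{sec:exp}, and the
necessity of (1) in Section \ref{sec:fail}. Section \ref{sec:mf} treats manifolds
of mappings. For convenient vector spaces and smooth calculus we refer to
\cite{KM97}.

\section{Denjoy--Carleman differentiable functions}\label{sec:DC}

\subsection{Weight sequences}\label{weights}
Throughout, $M_0=1\le M_1$ and $M_{k+1}/M_k$ is increasing. We put
\[
W_k:=k!\,M_k,\qquad \mu_k:=W_k/W_{k-1}=k\,M_k/M_{k-1},
\]
and we assume non-quasianalyticity: $\sum_k1/\mu_k<\infty$. Logarithmic convexity
gives
\begin{align}
\tbinom pi\,W_i\,W_{p-i}&\le W_p &&\text{for }0\le i\le p,\label{leibniz}\\
W_k\,r^{p-k}&\le W_p &&\text{for }\mu_k\le r\le\mu_{k+1}\text{ and all }p\in\N.
\label{gap}
\end{align}
A smooth function $F$ on an open set $U\subseteq\R^d$ belongs to $C^M(U)$ if for
each compact $K\subseteq U$ there are $C,\rho$ with
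$|\partial^\alpha F|\le C\rho^{|\alpha|}W_{|\alpha|}$ on $K$ for all $\alpha$.
The class is stable under products and composition, see \cite[2.1]{KMR09}. We say
that $M$ is \emph{stable under derivation} if $M_{k+1}\le C^{k+1}M_k$ for some
$C$. This is assumed only where stated. For smooth $F$ on $\R^d$ we write
\[
\|F\|:=\sup_\alpha\|\partial^\alpha F\|_\infty/W_{|\alpha|}\in[0,\infty].
\]

\subsection{Cutoff functions}\label{cutoff}
Let $I$ be a compact interval in an open interval $J$. Then there is a smooth
$\theta:\R\to[0,1]$ with compact support in $J$, equal to $1$ on $I$, with
$\|\theta\|<\infty$. Indeed, as in \cite[1.3.5]{Hor83}, convolve the indicator
function of an intermediate interval with the normalized indicator functions of
centered intervals of lengths $a_j=\min(\eta,2/\mu_j)$, $j\ge1$. We have
$\sum a_j\to0$ as $\eta\to0$, and
$|\theta^{(k)}|\le2^k/(a_1\cdots a_k)\le C_\eta W_k$.

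For $n\ge1$ we fix $t_n:=2^{-n}$, the disjoint intervals
$J_n:=[\frac34t_n,\frac54t_n]$, and such functions $\theta_n$, supported in the
interior of $J_n$ and equal to $1$ near $t_n$. Put $K_n:=\|\theta_n\|\ge1$.

\begin{lemma}\label{glue}
Let $F_n\in C^\infty(\R\times\R^d)$, $d\ge0$, satisfy $K_n\|F_n\|\to0$. Then
\[
F(t,x):=\sum_n\theta_n(t)\,F_n(t-t_n,x)
\]
is $C^M$. In particular, every convergent sequence in $\R^d$ has a subsequence of
the form $c(t_n)$ for a $C^M$-curve $c$.
\end{lemma}

\begin{proof}
By \eqref{leibniz}, the derivatives of order $p$ of the $n$-th term are bounded by
$(p+1)W_pK_n\|F_n\|$. The supports are disjoint, so the series converges uniformly
with all derivatives, and $F$ is $C^M$. For the last assertion choose a
subsequence with $K_n|x_n-x|\to0$ and put $c=x+\sum\theta_n\cdot(x_n-x)$.
\end{proof}

The next lemma is the finite dimensional case of \cite[3.9]{KMR09}. We give the
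proof, since stability under derivation is a standing hypothesis there.

\begin{lemma}\label{boman}
Let $U\subseteq\R^d$ be open. If $F:U\to\R$ is $C^M$ along all $C^M$-curves in $U$,
then $F\in C^M(U)$.
\end{lemma}

\begin{proof}
By (\ref{cutoff}) there is $\kappa$ with $\|\kappa\|<\infty$ and $\kappa(t)=t$
near $0$. So all iterated directional derivatives $d_v^kF$ exist. We claim that for
each $x\in U$ there are $C,\rho$ and a neighborhood of $x$ on which
$|d^k_vF|\le C\rho^kW_k$ for all $k$ and all $|v|=1$.

Otherwise choose $\epsilon_n>0$ so small that $K_n\epsilon_n\to0$ and that $U$
contains the closed ball about $x$ of radius $\epsilon_n(1+\|\kappa\|)$. There are
$x_n,v_n,k_n$ with $|x_n-x|\le\epsilon_n$, $|v_n|=1$, and
$|d^{k_n}_{v_n}F(x_n)|>n(n/\epsilon_n)^{k_n}W_{k_n}$. By (\ref{glue}),
\[
c(t):=x+\sum_n\theta_n(t)\bigl(x_n-x+\epsilon_n\kappa(t-t_n)v_n\bigr)
\]
is a $C^M$-curve in $U$. But $|(F\circ c)^{(k_n)}(t_n)|>n^{k_n+1}W_{k_n}$, a
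contradiction.

A function whose pure derivatives $\partial_i^kF$ all exist and are locally
bounded is smooth: it is locally Lipschitz, and its product with a test function
has a rapidly decreasing Fourier transform. So $F$ is smooth, and the claim gives
$F\in C^M(U)$ by polarization \cite[7.13]{KM97}.
\end{proof}

We now prove the implication (1) $\Rightarrow$ (5) of the Main Theorem. The
hypothesis on $F$ below is the precise meaning of the hypothesis in (5).

\begin{lemma}\label{bernstein}
Assume that $M_k\le\exp(C^k)$ for some $C$. Let $F:\R^2\to\R$ be smooth in each
variable, and suppose that on each compact set
$|\partial_1^kF|+|\partial_2^kF|\le C_1\rho^kW_k$ for some $C_1,\rho$ and all $k$.
Then $F\in C^M(\R^2)$.
\end{lemma}

\begin{proof}
As just noted, $F$ is smooth. After multiplying by $\theta(x_1)\theta(x_2)$ with
$\theta$ from (\ref{cutoff}), we may assume that $F$ has compact support and that
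\[
A_k:=\|\partial_1^kF\|_\infty+\|\partial_2^kF\|_\infty\le C_1\rho^kW_k.
\]
Below, $D$ denotes constants which depend only on the support of $F$. Integration
by parts gives $|\hat F(\xi)|\le DA_l(\sqrt2/|\xi|)^l$ for all $l$.

Fix a smooth $\psi:\R^2\to[0,1]$ which is $1$ for $|\xi|\le1$ and $0$ for
$|\xi|\ge2$. Let $|\alpha|=k\ge1$ and $J\ge1$. We split $\xi^\alpha\hat F$
according to
\[
1=\psi(\xi)+\sum_{j=1}^J\bigl(\psi(2^{-j}\xi)-\psi(2^{1-j}\xi)\bigr)
+\bigl(1-\psi(2^{-J}\xi)\bigr).
\]
The first piece has $L^1$-norm at most $D^kA_0$. Taking $l=k+3$, the last piece has
$L^1$-norm at most $D^k2^{-J}A_{k+3}$. The $j$-th middle piece equals
\[
m(2^{-j}\xi)\,(\xi_1^k+i\xi_2^k)\,\hat F(\xi),\qquad\text{where }\
m(\xi):=\bigl(\psi(\xi)-\psi(2\xi)\bigr)\frac{\xi^\alpha}{\xi_1^k+i\xi_2^k}.
\]
On the support of $m$ we have $\frac12\le|\xi|\le2$ and
$|\xi_1^k+i\xi_2^k|\ge3^{-k}$. Hence $\|m\|_{H^2}\le D^k$. By the Cauchy--Schwarz
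inequality, the inverse Fourier transform of $m$ has $L^1$-norm at most $D^k$, and
this norm is unchanged when $m$ is dilated. So each middle piece contributes at
most $D^kA_k$ to $\|\partial^\alpha F\|_\infty$. Altogether
\[
\|\partial^\alpha F\|_\infty\le D^k\bigl(A_0+J\,A_k+2^{-J}A_{k+3}\bigr).
\]
Take $J=\lceil\log_2W_{k+3}\rceil$. Then $2^{-J}A_{k+3}\le C_1\rho^{k+3}$, and by
the hypothesis on $M$ the number $J$ grows at most exponentially in $k$.
\end{proof}

\section{$C^M$-spaces and $C^M$-mappings}\label{sec:maps}

\subsection{Definition: $C^M$-spaces}\label{spaces}
A \emph{$C^M$-space} is a set $X$ with a set of mappings $\R\to X$, called its
\emph{$C^M$-curves}, subject to one axiom. There must be a family $\Phi$ of real
functions on $X$ such that $c$ is a $C^M$-curve if and only if
$\varphi\circ c\in C^M(\R)$ for all $\varphi\in\Phi$. A mapping between
$C^M$-spaces is \emph{$C^M$} if it takes $C^M$-curves to $C^M$-curves. The set of
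these mappings is denoted by $C^M(X,Y)$.

Subsets and products of $C^M$-spaces are $C^M$-spaces, with the obvious curves.
Open subsets of $\R^d$ carry their usual $C^M$-curves, and by (\ref{boman}) the
$C^M$-mappings between them are the usual ones. The $C^M$-curves of $X$ are the
elements of $C^M(\R,X)$. As usual we write $f^\vee(x)(y)=f(x,y)$ and
$\gamma^\wedge(x,y)=\gamma(x)(y)$.

\subsection{Definition: convenient pairs}\label{pairs}
Let $E$ be a convenient vector space and $S$ a linear space of bounded linear
functionals on $E$. A subset $T\subseteq S$ is \emph{equibounded} if
\[
p_T(x):=\sup_{\ell\in T}|\ell(x)|
\]
is bounded on each bounded subset of $E$. We call $(E,S)$ a \emph{convenient pair}
if, conversely, every set on which all these $p_T$ are bounded is bounded in $E$.
A curve $c:\R\to E$ is \emph{$C^M$} if it is bounded on compact intervals and
$\ell\circ c\in C^M(\R)$ for all $\ell\in S$. The product of two pairs is
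$(E_1\times E_2,S_1\oplus S_2)$.

Every convenient vector space $E$ gives the \emph{standard pair} $(E,E^*)$, where
$E^*$ is the continuous dual, since weakly bounded sets are bounded. Its
$C^M$-curves are those of \cite[3.1]{KMR09}. For the sequences $M$ considered
there, \cite[3.9]{KMR09} shows that the $C^M$-mappings between $c^\infty$-open
subsets of standard pairs are exactly the $C^M$-mappings of \cite{KMR09}.

\begin{lemma}\label{saturated}
Let $(E,S)$ be a convenient pair.
\begin{enumerate}
\item $E$ with its $C^M$-curves is a $C^M$-space.
\item A mapping $H:\R^2\to E$ is $C^M$ if and only if it is bounded on compact sets
and $\ell\circ H\in C^M(\R^2)$ for all $\ell\in S$.
\item Linear $C^M$-mappings between convenient pairs are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi$ consist of all functions on $E$ which are $C^M$ along all
$C^M$-curves, so that $S\subseteq\Phi$. Let $c:\R\to E$ satisfy
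$\varphi\circ c\in C^M(\R)$ for all $\varphi\in\Phi$. We must show that $c$ is
bounded on compact intervals. If not, there are an equibounded set $T$, functionals
$\ell_n\in T$, and a bounded sequence $(s_n)$ with $|\ell_n(c(s_n))|\ge n$. Take
$\chi\in C^M(\R)$ with $\chi\ge0$, $\chi=0$ on $[-\frac12,\frac12]$, and $\chi=1$
outside $(-1,1)$. Put
\[
\varphi(x):=\sum_{n\ge1}n\,\chi\bigl(\ell_n(x)/n\bigr).
\]
On a bounded set all but finitely many terms vanish identically. So
$\varphi\in\Phi$. But $\varphi(c(s_n))\ge n$, which contradicts the continuity of
$\varphi\circ c$.

(2) The conditions are clearly sufficient. If $H$ is $C^M$, then
$\ell\circ H\in C^M(\R^2)$ by (\ref{boman}). If $H$ were unbounded on a compact
set, then $p_T(H(x_n))\to\infty$ for some equibounded $T$ and some convergent
sequence $(x_n)$. This is impossible by the last assertion of (\ref{glue}).

(3) If the linear mapping $L$ is unbounded, there are an equibounded $T$ and a
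bounded sequence $(x_n)$ with $p_T(Lx_n)\ge n^2K_n$. By (\ref{glue}),
$c=\sum\theta_n\,x_n/(nK_n)$ is a $C^M$-curve, and $L\circ c$ is unbounded on
$[0,1]$.
\end{proof}

\subsection{Spaces of $C^M$-mappings}\label{funcspace}
Let $Y$ be a $C^M$-space and $(G,S)$ a convenient pair. We give the vector space
$C^M(Y,G)$ the locally convex topology of the seminorms
\begin{equation}\label{seminorms}
f\mapsto\sup_{s\in I}p_T\bigl(f(c(s))\bigr),\qquad
f\mapsto\sup_{s\in I,\;k\in\N}\frac{|(\ell\circ f\circ c)^{(k)}(s)|}{r_k\,W_k}.
\end{equation}
Here $c$ is a $C^M$-curve in $Y$, $I$ is a nondegenerate compact interval,
$T\subseteq S$ is equibounded, $\ell\in S$, and $r_k>0$ with $r_k^{1/k}\to\infty$.
A set $\mathcal B\subseteq C^M(Y,G)$ is bounded if and only if for all $c$, $I$,
and $\ell$:
\begin{enumerate}
\item[(a)] $\{f(c(s)):f\in\mathcal B,\ s\in I\}$ is bounded in $G$;
\item[(b)] there are $C,\rho$ with $|(\ell\circ f\circ c)^{(k)}|\le C\rho^kW_k$ on
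$I$ for all $k$ and all $f\in\mathcal B$.
\end{enumerate}
To see that (b) is necessary, let $b_k$ be the supremum of
$|(\ell\circ f\circ c)^{(k)}|/W_k$ over $I$ and $\mathcal B$. If
$b_k^{1/k}\to\infty$ along a subsequence, take $r_k=\sqrt{b_k}$ on that subsequence
and $r_k=k!$ elsewhere.

Let $S_Y$ be the linear span of the functionals
\begin{equation}\label{measures}
f\mapsto\int_I\ell\bigl(f(c(s))\bigr)\,d\nu(s),
\end{equation}
with $c,I,\ell$ as above and $\nu$ a finite signed Borel measure on $I$.

\begin{proposition}\label{ispair}
$(C^M(Y,G),S_Y)$ is a convenient pair.
\end{proposition}

\begin{proof}
The functionals \eqref{measures} are continuous. On $I$, a $k$-th derivative and
the $k$-th difference quotients have the same supremum, see \cite[5.1]{KMR09}. So
each seminorm $q$ in \eqref{seminorms} is the supremum of the absolute values of a
set of finite linear combinations of functionals $f\mapsto\ell(f(y))$. This set
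lies in $S_Y$ and is equibounded.

It remains to prove Mackey completeness. Let $f_n-f_{n'}\in\epsilon_n\mathcal B$
for $n'\ge n$, with $\mathcal B$ bounded and $\epsilon_n\to0$. By (a), for each $y$
the sequence $f_n(y)$ is Mackey--Cauchy in $G$, so it is Mackey convergent to some
$f(y)$. By (b), $\ell\circ f_n\circ c$ converges in $C^\infty(\R)$. The bounds (a)
and (b) for the bounded set $\{f_n\}$ pass to the limit, so $f\in C^M(Y,G)$. The
above description of $q$ gives $q(f_n-f)\le\epsilon_n\sup q(\mathcal B)\to0$.
\end{proof}

\section{Exponential law}\label{sec:exp}

\begin{theorem}[Cartesian closedness]\label{explaw}
Assume condition {\rm(5)} of the Main Theorem. By {\rm(\ref{bernstein})} it holds
if $M_k\le\exp(C^k)$. Let $X,Y$ be $C^M$-spaces and $G$ a convenient pair.
\begin{enumerate}
\item A mapping $f:X\times Y\to G$ is $C^M$ if and only if $f^\vee$ is a
$C^M$-mapping from $X$ to the convenient pair $C^M(Y,G)$.
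\item The resulting linear bijection
\[
C^M(X\times Y,G)\cong C^M(X,C^M(Y,G))
\]
and its inverse are $C^M$ and bounded.
\item For every $C^M$-space $Z$, the curves $\gamma$ for which
$\gamma^\wedge:\R\times Y\to Z$ is $C^M$ make $C^M(Y,Z)$ a $C^M$-space, and
{\rm(1)} holds with $Z$ in place of $G$.
\end{enumerate}
Thus the categories of convenient pairs and of $C^M$-spaces are cartesian closed.
In particular, evaluation and composition are $C^M$.
\end{theorem}

\begin{proof}
(1) We first show that $\gamma:\R\to C^M(Y,G)$ is a $C^M$-curve if and only if
$\gamma^\wedge$ is $C^M$. For a $C^M$-curve $c$ in $Y$ put
$H_c(t,s):=\gamma(t)(c(s))$. Then $\gamma^\wedge$ is $C^M$ if and only if all $H_c$
are, because $\gamma^\wedge(c_1(t),c(t))=H_c(c_1(t),t)$.

Suppose that all $H_c$ are $C^M$. By (\ref{saturated}.2) the image under $\gamma$
of a compact interval satisfies (a) and (b) of (\ref{funcspace}), so it is bounded.
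Differentiation under the integral sign shows that the composite of $\gamma$ with
\eqref{measures} is $C^M$. So $\gamma$ is a $C^M$-curve.

Conversely, let $\gamma$ be a $C^M$-curve. Fix $c$, $\ell\in S$, and a compact
interval $I$, and put $F:=\ell\circ H_c$. Since $\gamma(I)$ is bounded, $H_c$ is
bounded on $I\times I$, and $|\partial_s^kF|\le C\rho^kW_k$ there. Consider the
curve $u(t):=F(t,\cdot)|_I$ in the Banach space $C(I)$. By the Riesz representation
theorem and \eqref{measures}, $\nu\circ u$ is $C^M$ for every $\nu\in C(I)^*$. In
particular $u$ is smooth \cite[2.14]{KM97}. The closed absolutely convex sets
\[
\bigl\{\nu\in C(I)^*:|\nu(u^{(k)}(t))|\le n^{k+1}W_k\text{ for all }k\in\N,\
t\in I\bigr\},\qquad n\ge1,
\]
cover $C(I)^*$. By Baire's theorem one of them is a neighborhood of $0$. This means
that $|\partial_t^kF|\le C'n^kW_k$ on $I\times I$. By condition (5), $F$ is $C^M$.
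By (\ref{saturated}.2), $H_c$ is $C^M$.

Now $f$ is $C^M$ if and only if $f\circ(c_1\times\operatorname{Id})$ is $C^M$ for
all $C^M$-curves $c_1$ in $X$. By the above this means that $f^\vee$ has values in
$C^M(Y,G)$ and that all $f^\vee\circ c_1$ are $C^M$-curves.

(2) By (1), the $C^M$-curves on both sides correspond to the $C^M$-mappings
$\R\times X\times Y\to G$. Boundedness follows from (\ref{saturated}.3).

(3) Let $\Phi$ detect the $C^M$-curves of $Z$. By (1), $\gamma^\wedge$ is $C^M$ if
and only if $t\mapsto\varphi\circ\gamma(t)$ is a $C^M$-curve in the pair
$C^M(Y,\R)$ for each $\varphi\in\Phi$. By (\ref{saturated}.1) this condition is
detected by real functions. The last paragraph of the proof of (1) applies
unchanged.
\end{proof}

\subsection{Comparison with the case of moderate growth}\label{compare}
Let $M$ be stable under derivation, let $G$ be a standard pair, and let $V$ be
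$c^\infty$-open in a standard pair. Then (b) implies (a) in (\ref{funcspace}). So
$C^M(V,G)$ is the vector space of \cite[3.1]{KMR09}, with the same bounded sets,
see \cite[2.8, 4.6]{KMR09}. If $M$ has moderate growth, then (\ref{explaw}) and
\cite[5.3]{KMR09} show that it has the same $C^M$-curves as well. Without moderate
growth, (\ref{explaw}) remains true while \cite[5.3]{KMR09} can fail. The
functional used in the counterexample \cite[5.4]{KMR09} involves derivatives of
unbounded order and does not belong to $S_V$.

\medskip
Differential calculus carries over as well. Call a convenient pair \emph{smooth} if
all its $C^M$-curves are smooth. Standard pairs are smooth by \cite[2.14]{KM97},
and so are products of two smooth pairs.

\begin{proposition}\label{calculus}
Let $M$ be stable under derivation, and let $E$ and $G$ be smooth pairs.
\begin{enumerate}
\item If $U\subseteq E$ is $c^\infty$-open and $f:U\to G$ is $C^M$, then $f$ is
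smooth and $df:U\times E\to G$ is $C^M$.
\item $C^M(Y,G)$ is a smooth pair for every $C^M$-space $Y$.
\end{enumerate}
So the smooth pairs form a cartesian closed category, and the chain rule holds in
it.
\end{proposition}

\begin{proof}
(1) The $C^M$-curves of the standard pair $(E,E^*)$ are $C^M$-curves of the given
pair, by \cite[3.5]{KMR09} applied to the family of all bounded functionals. So $f$
is smooth along them. A mapping with this property is smooth: this is the first
step in the proof of \cite[3.9, (2)$\Rightarrow$(3)]{KMR09}, which uses only the
smoothness of the composites.

Let $c$ and $v$ be $C^M$-curves in $U$ and $E$. They are smooth, so
$\Omega:=\{(t,s):c(t)+sv(t)\in U\}$ is an open neighborhood of $\R\times\{0\}$. Let
$\ell$ be a distinguished functional of $G$. By (\ref{boman}), the function
$\ell(f(c(t)+sv(t)))$ is $C^M$ on $\Omega$. Its $s$-derivative at $s=0$ is
$\ell(df(c(t),v(t)))$, which is therefore $C^M$. The curve $df(c(t),v(t))$ is
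smooth, hence bounded on compact intervals.

(2) Let $\gamma$ be a $C^M$-curve in $C^M(Y,G)$. The mappings $H_c$ from the proof
of (\ref{explaw}) are $C^M$, hence smooth by (1). Fix $j$, and let $\delta_t^j$ be
the $j$-th difference quotient in $t$. On compact sets $\delta_t^jH_c$ is bounded
in $G$, and
\[
|\partial_s^k\,\delta_t^j(\ell\circ H_c)|\le C\rho^{j+k}W_{j+k}\le C_j\rho_j^kW_k
\]
by stability under derivation. By (\ref{funcspace}), all difference quotients of
$\gamma$ are locally bounded. So $\gamma$ is smooth \cite[12.4]{KM97}.
\end{proof}

\section{Failure of the exponential law for faster growth}\label{sec:fail}

\subsection{Admissible functionals}\label{admissible}
We call $\varphi:C^M(\R)\to\R$ \emph{admissible} if $\varphi\circ F^\vee\in C^M(\R)$
for all $F\in C^M(\R^2)$. By (\ref{boman}), such a $\varphi$ is smooth on each
finite dimensional subspace. Its derivatives below are taken in such subspaces.
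Our aim is a curve along which all admissible functionals are $C^M$, but which does
not come from $C^M(\R^2)$. We first estimate the derivatives of an arbitrary
admissible functional.

\begin{lemma}\label{uniform}
For admissible $\varphi$ there are $\delta\in(0,1]$ and $C,\sigma\ge1$ such that
\[
|(\varphi\circ F^\vee)^{(l)}(0)|\le C\sigma^lW_l
\]
for all $l\in\N$ and all $F\in C^\infty(\R^2)$ with $\|F\|\le2\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $F_n$ and $l_n$ with $\|F_n\|\le1/(nK_n)$ and
$|(\varphi\circ F_n^\vee)^{(l_n)}(0)|>n^{l_n+1}W_{l_n}$. The function $F$ of
(\ref{glue}) is $C^M$, and $F^\vee(t)=F_n^\vee(t-t_n)$ near $t_n$. So
$\varphi\circ F^\vee$ is not $C^M$.
\end{proof}

\subsection{Trigonometric polynomials}\label{trig}
For $k\ge1$ let $\mathcal T_k\subseteq C^M(\R)$ be the space of finite sums
$v(x)=\sum_\lambda c_\lambda\sin(\lambda x)$ with $\mu_k\le\lambda\le\mu_{k+1}$. On
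it we use the norms
\[
|v|_j:=\frac1{W_k}\sum_\lambda|c_\lambda|\,\lambda^{k-j}\quad(0\le j\le k),
\qquad
|v|_j:=\frac1{W_j}\sum_\lambda|c_\lambda|\quad(j\ge k).
\]
By \eqref{gap} we have $\|v\|\le|v|_0$.

\begin{lemma}\label{multilinear}
For admissible $\varphi$ there are $\delta>0$ and $C,\sigma\ge1$, independent of
$k$, with the following property. If $u,v_1,\dots,v_m\in\mathcal T_k$,
$|u|_0\le\delta$, and $j_1,\dots,j_m\ge1$ are integers with sum $l$, then
\[
\frac1{m!}\,\bigl|d^m\varphi(u)(v_1,\dots,v_m)\bigr|
\le C\sigma^lM_l\prod_{i=1}^m j_i!\,|v_i|_{j_i}.
\]
\end{lemma}

\begin{proof}
Take $\delta,C,\sigma$ from (\ref{uniform}). By multilinearity we may assume that
$v_i(x)=\sin(\lambda_ix)$. Put $(k_i,r_i):=(k,\lambda_i)$ if $j_i\le k$, and
$(k_i,r_i):=(j_i,\mu_{j_i})$ if $j_i>k$. In both cases $\lambda_i\le r_i$,
$\mu_{k_i}\le r_i\le\mu_{k_i+1}$, and $|v_i|_{j_i}=r_i^{k_i-j_i}/W_{k_i}$. Let
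\[
\omega_i(s):=W_{k_i}\,r_i^{-k_i}\bigl(\sin(r_is/j_i)\bigr)^{j_i}
=\frac{s^{j_i}}{j_i^{\,j_i}\,|v_i|_{j_i}}+O(s^{j_i+1}).
\]
The power of the sine is a combination of exponentials $e^{\sqrt{-1}\,\xi s}$ with
$|\xi|\le r_i$, and the absolute values of the coefficients have sum $1$. So the
derivatives of order $p$ of $(s,x)\mapsto\omega_i(s)v_i(x)$ are bounded by
$W_{k_i}r_i^{p-k_i}\le W_p$.

For $\epsilon\in\{\pm1\}^m$ put
$Z_\epsilon(s):=\frac\delta m\sum_i\epsilon_i\,\omega_i(s)\,v_i$. For $z\in[-1,1]$
the function $(s,x)\mapsto u(x)+zZ_\epsilon(s)(x)$ has norm at most $2\delta$.
Write $[s^l]$ for the $l$-th Taylor coefficient at $s=0$. Since $Z_\epsilon(0)=0$,
\[
P_\epsilon(z):=[s^l]\,\varphi\bigl(u+zZ_\epsilon(s)\bigr)
=\sum_{q=1}^l\frac{z^q}{q!}\,[s^l]\,
d^q\varphi(u)\bigl(Z_\epsilon(s),\dots,Z_\epsilon(s)\bigr)
\]
is a polynomial of degree at most $l$. By (\ref{uniform}) it is bounded by
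$C\sigma^lM_l$ on $[-1,1]$. By Bernstein's inequality, a polynomial of degree at
most $l$ which is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^l$ on the
unit circle. So the coefficient of $z^m$ in $P_\epsilon$ is at most
$C(3\sigma)^lM_l$ in absolute value.

Multiply this coefficient by $\epsilon_1\cdots\epsilon_m$ and average over
$\epsilon$. The result is
\[
\Bigl(\frac\delta m\Bigr)^m d^m\varphi(u)(v_1,\dots,v_m)\;[s^l]\prod_i\omega_i(s)
=\Bigl(\frac\delta m\Bigr)^m
\frac{d^m\varphi(u)(v_1,\dots,v_m)}{\prod_ij_i^{\,j_i}\,|v_i|_{j_i}}.
\]
Since $m\le l$, $m^m\le e^mm!$, and $j^j\le e^jj!$, the lemma holds with
$3e^2\sigma/\delta$ in place of $\sigma$.
\end{proof}

Next we construct curves with one large mixed derivative. They are sums of waves
on many dyadic scales between $\mu_k$ and $\mu_{k+1}$, each oscillating faster in
$t$ than in $x$.

\begin{lemma}\label{blocks}
Suppose that there is no $C$ with $M_k\le\exp(C^k)$ for all $k$. Then for each
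$n\ge1$ there are $k=k_n\ge4$ and a $C^M$-curve $\gamma_n$ in a finite dimensional
subspace of $\mathcal T_k$, supported in the interior of $J_n$, such that
\begin{equation}\label{large}
\partial_t^{k-1}\partial_x\gamma_n^\wedge(t_n,0)\ge n^{k+1}W_k,
\end{equation}
and such that for all $t$ the derivatives $u_j:=\gamma_n^{(j)}(t)$ satisfy
\begin{gather}
|u_0|_0\le1/n,\qquad |u_j|_j\le2^j\quad\text{for }j\ne k-1,\label{good}\\
|u_{k-1}|_k\le1/\mu_k,\qquad |u_1|_1\,|u_{k-1}|_{k-1}\le1,\qquad
|u_{k-1}|_{k-2}\le\mu_{k+1}/2.\label{bad}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Choice of parameters.} For each $D>1$ there are infinitely many $k$ with
$\log(\mu_{k+1}/\mu_k)\ge D^k$. Otherwise two summations would show that $\log W_k$
grows at most exponentially. Fix an integer $r\ge12K_nn^3$ and then $k\ge4$ with
$\log(\mu_{k+1}/\mu_k)\ge(2r^2)^k$. Put $R:=r^k$ and $N:=R^2$. Then
\[
R\ge k,\qquad R\ge12K_nn^{k+2},\qquad 2^{N+1}R\,\mu_k\le e^{2N}\mu_k\le\mu_{k+1}.
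\]
For $\nu=1,\dots,N$ put $\lambda_\nu:=2^\nu\mu_k$ and $\tau_\nu:=R\lambda_\nu$. All
$\lambda_\nu$, $\tau_\nu$, $2\tau_\nu$ lie in $[\mu_k,\mu_{k+1}]$. With
$\eta:=1/(6n)$ define
\begin{gather*}
a_\nu(t):=W_k\int_{\tau_\nu}^{2\tau_\nu}
\cos\bigl(\xi t-(k-1)\tfrac\pi2\bigr)\,\xi^{-k-1}\,d\xi,\\
b_\nu(t):=\frac{\eta}{K_n}\,\theta_n(t)\,a_\nu(t-t_n),\qquad
\gamma_n(t)(x):=\sum_{\nu=1}^Nb_\nu(t)\sin(\lambda_\nu x).
\end{gather*}

\emph{Estimates for $a_\nu$.} We have
\[
a_\nu^{(j)}(t)=W_k\int_{\tau_\nu}^{2\tau_\nu}
\cos\bigl(\xi t+(j-k+1)\tfrac\pi2\bigr)\,\xi^{j-k-1}\,d\xi .
\]
In particular $a_\nu^{(k-1)}(0)=W_k/(2\tau_\nu)$. So the left side of \eqref{large}
equals
\[
\frac\eta{K_n}\,\frac{N\,W_k}{2R}=\frac{R\,W_k}{12nK_n}\ge n^{k+1}W_k.
\]
Moreover
\begin{equation}\label{aest}
|a_\nu^{(j)}|\le W_k\,\tau_\nu^{j-k}\quad(j\le k),\qquad
\sum_\nu|a_\nu^{(j)}|\le6W_j\quad(j\in\N).
\end{equation}
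The first inequality is immediate. For $j\ne k$ the sum is at most
$W_k\int_{\mu_k}^{\mu_{k+1}}\xi^{j-k-1}d\xi$, which is at most $W_j$ by
\eqref{gap}. For $j=k$ we use $|\sin\xi t|\le\xi|t|$ and an integration by parts to
get
\[
\Bigl|\int_\tau^{2\tau}\frac{\sin\xi t}{\xi}\,d\xi\Bigr|
\le\min\Bigl(\tau|t|,\ \frac2{\tau|t|}\Bigr).
\]
Summing over the dyadic sequence $\tau_\nu$ gives at most $2+4$.

\emph{Estimates for $b_\nu$.} For $i\le k$ we have
$|\theta_n^{(i)}|\le K_nW_i\le K_n\mu_k^i$, and $\mu_k/\tau_\nu\le1/(2k)$. So the
Leibniz rule, \eqref{aest}, and \eqref{leibniz} give
\begin{align}
|b_\nu^{(j)}|&\le\eta\,W_k\,\tau_\nu^{j-k}\,(1+\mu_k/\tau_\nu)^j
\le2\eta\,W_k\,\tau_\nu^{j-k}&&(j\le k),\label{best1}\\
\sum_\nu|b_\nu^{(j)}|&\le6\eta\,(j+1)\,W_j\le2^jW_j&&(j\in\N).\label{best2}
\end{align}
By \eqref{best2}, $\gamma_n$ is $C^M$ and $|u_j|_j\le2^j$ for $j\ge k$. For $j<k$,
\eqref{best1} gives
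\[
|u_j|_j\le2\eta\sum_\nu(\lambda_\nu/\tau_\nu)^{k-j}=2\eta\,R^{2+j-k}.
\]
This proves \eqref{good}. It also gives
$|u_1|_1|u_{k-1}|_{k-1}\le4\eta^2R^{4-k}\le1$, since $k\ge4$. Finally, by
\eqref{best1},
\[
|u_{k-1}|_k\le2\eta\sum_\nu\frac1{\tau_\nu}\le\frac1{\mu_k},\qquad
|u_{k-1}|_{k-2}\le2\eta\sum_\nu\frac{\lambda_\nu^2}{\tau_\nu}
\le\frac{4\eta\lambda_N}R\le\frac{\mu_{k+1}}2.\qedhere
\]
\end{proof}

\begin{theorem}\label{failure}
Suppose that there is no $C$ with $M_k\le\exp(C^k)$ for all $k$. Then there is
$\gamma:\R\to C^M(\R)$ such that $\varphi\circ\gamma$ is $C^M$ for every admissible
$\varphi$, but $\gamma^\wedge\notin C^M(\R^2)$.
\end{theorem}

\begin{proof}
Let $\gamma:=\sum_n\gamma_n$, with $\gamma_n$ from (\ref{blocks}). By
\eqref{large}, $\gamma^\wedge$ is not $C^M$ near the origin.

Let $\varphi$ be admissible, with $\delta,C,\sigma$ as in (\ref{multilinear}). Let
$n\ge1/\delta$, $k=k_n$, $t\in J_n$, and $u_j=\gamma^{(j)}(t)$. For $l\ge1$, the
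formula of Fa\`a di Bruno expresses $(\varphi\circ\gamma)^{(l)}(t)/l!$ as the sum
of the $2^{l-1}$ terms
\[
T_\alpha:=\frac1{m!}\,d^m\varphi(u_0)
\Bigl(\frac{u_{\alpha_1}}{\alpha_1!},\dots,\frac{u_{\alpha_m}}{\alpha_m!}\Bigr),
\qquad\alpha_i\ge1,\quad\alpha_1+\dots+\alpha_m=l.
\]
We claim that $|T_\alpha|\le C\sigma(2\sigma)^lM_l$. Let $p$ be the number of
indices $i$ with $\alpha_i=k-1$. We apply (\ref{multilinear}) with
$v_i=u_{\alpha_i}$, and we choose the integers $j_i$ according to four cases.

\emph{Case $p=0$.} Take $j_i=\alpha_i$. Then $|T_\alpha|\le C(2\sigma)^lM_l$ by
\eqref{good}.

\emph{Case $p\ge1$, $l=k-1$.} Here $m=1$. Take $j_1=k$. By \eqref{bad},
\[
|T_\alpha|\le C\sigma^kM_k\,k/\mu_k=C\sigma^{l+1}M_l.
\]

\emph{Case $p\ge1$, $l=k$.} Here $\alpha$ is $(1,k-1)$ or $(k-1,1)$. Take
$j_i=\alpha_i$. Then $|T_\alpha|\le C\sigma^lM_l$ by \eqref{bad}.

\emph{Case $p\ge1$, $l>k$.} Take $j_i=k-2$ if $\alpha_i=k-1$, and $j_i=\alpha_i$
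otherwise, so that $\sum j_i=l-p$. We have $l-p\ge k$. This is clear for $p=1$, and
for $p\ge2$ it follows from $l-p\ge p(k-2)\ge2k-4\ge k$. By \eqref{good},
\eqref{bad}, and logarithmic convexity,
\[
|T_\alpha|\le C(2\sigma)^lM_{l-p}\Bigl(\frac{\mu_{k+1}}{2(k-1)}\Bigr)^p
\le C(2\sigma)^lM_{l-p}\Bigl(\frac{M_{k+1}}{M_k}\Bigr)^p\le C(2\sigma)^lM_l.
\]

This proves the claim. So
$|(\varphi\circ\gamma)^{(l)}|\le C\sigma(4\sigma)^lW_l$ on $J_n$ for all $l\ge1$
and all $n\ge1/\delta$. For the finitely many other $n$, the function
$\varphi\circ\gamma_n$ is $C^M$, because $\gamma_n^\wedge\in C^M(\R^2)$. The
function $h:=\varphi\circ\gamma-\varphi(0)$ vanishes outside the $J_n$ and near
their endpoints. Since $h^{(l+1)}$ is bounded on $\R\setminus\{0\}$, we get
$h^{(l)}=O(t_n)$ on $J_n$ for each $l\ge0$. Hence $h$ is smooth and flat at $0$,
and $\varphi\circ\gamma$ is $C^M$.
\end{proof}

\subsection{Proof of the Main Theorem}
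The implication (1) $\Rightarrow$ (5) is (\ref{bernstein}). By (\ref{explaw}),
condition (5) implies (2) and (3).

Assume (2) or (3), and let $Y$ be the exponential object $\R^\R$ of the category in
question. Applying its universal property to the one-point object identifies the
set $Y$ with $C^M(\R)$. Applying it to $\R$ and using (\ref{boman}) shows that the
$C^M$-curves of $Y$ are the $\gamma$ with $\gamma^\wedge\in C^M(\R^2)$. Now $Y$ is
a $C^M$-space, in the first case by (\ref{saturated}.1). This is (4).

Finally, the members of a family $\Phi$ as in (4) are admissible. So (4) implies
(1) by (\ref{failure}).\qed

\section{Manifolds of $C^M$-mappings}\label{sec:mf}

In this section $M$ is stable under derivation. A finite dimensional
$C^M$-manifold, with its usual $C^M$-curves, is a $C^M$-space, since there are
$C^M$ bump functions. The following corollary removes moderate growth from the
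constructions of \cite[6.3, 6.5]{KMR09}, whose charts we use. It applies, for
example, to the $q$-Gevrey classes. A $C^M$-Lie group with Lie algebra
$\mathfrak g$ is \emph{$C^M$-regular} if each $X\in C^M(\R,\mathfrak g)$ is the
right logarithmic derivative of a $C^M$-curve $g$ with $g(0)=e$, and if
$X\mapsto g(1)$ is $C^M$.

\begin{corollary}
Let $A$ and $B$ be finite dimensional $C^M$-manifolds, with $A$ compact. Then the
$C^M$-space $C^M(A,B)$ is a $C^M$-manifold modelled on smooth pairs. The group
$\Diff^M(A)$ of $C^M$-diffeomorphisms is open in $C^M(A,A)$ and is a $C^M$-regular
$C^M$-Lie group.
\end{corollary}

\begin{proof}
By a partition of unity, a $C^M$ vector bundle over $A$ is a direct summand of a
trivial bundle $A\times\R^d$. So its space of $C^M$-sections is the image of a
bounded projection of $C^M(A,\R^d)$. With the restricted functionals it is a smooth
pair, by (\ref{calculus}). By (\ref{explaw}), its $C^M$-curves are the $\gamma$ for
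which $\gamma^\wedge$ is $C^M$.

We use that the inverse function theorem holds in $C^M$ \cite{Kom79}, and that
$C^M$ vector fields have $C^M$ flows \cite{Kom80}. Thus a $C^M$ Riemannian metric
on $B$ has an exponential mapping for which $(\pi_B,\exp)$ is a
$C^M$-diffeomorphism from a neighborhood of the zero section onto a neighborhood of
the diagonal. The chart at $f\in C^M(A,B)$ sends $g$ to the section
$x\mapsto\exp_{f(x)}^{-1}(g(x))$ of $f^*TB$. Its image, and the domains of the
chart changes, are open for uniform convergence, hence $c^\infty$-open. The chart
and its inverse are given by composition with finite dimensional $C^M$-mappings, so
they preserve $C^M$-curves.

The set $\Diff^M(A)$ is open already for the $C^1$-topology. Composition is $C^M$
by (\ref{explaw}). If $\gamma$ is a $C^M$-curve in $\Diff^M(A)$, then
$(t,x)\mapsto(t,\gamma(t)(x))$ has a $C^M$ inverse. So inversion is $C^M$. By
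(\ref{explaw}), a $C^M$-curve in $C^M(\R,\mathfrak g)$ is a $C^M$ vector field on
$A$ which depends on time and on one parameter. Its flow exists for all times and
is $C^M$ in all variables. This is regularity.
\end{proof}

\end{document}
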